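\documentclass[aps,prb,reprint]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\begin{document}

\title{Limits to the coexistence of frustrations and long-range order\\ on planar and other lattices in the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the coexistence of frustrations and long-range order in the Ising model on arbitrary periodic lattices, decorated or not, with arbitrary exchange interactions. It is proved that the residual entropy $s^{\circ}$ and the residual spontaneous magnetization $M^{\circ}$, averaged over all spins, obey $s^{\circ}\leqslant\frac{11}{4}(1-M^{\circ})$ on every planar lattice. In any dimension they obey $s^{\circ}\leqslant\frac{1}{2}\ln(e\Delta)\,(1-M^{\circ})$ if no spin has more than $\Delta\geqslant4$ neighbors. Exactly solvable decorated lattices with a phase transition show that the linear law is optimal. The first constant is best possible within a factor of three, and the second within an additive $1/2$. For large $\Delta$ the whole upper boundary of the coexistence region is found to leading order.
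\end{abstract}

\maketitle

\section{Introduction}

Competing exchange interactions can leave a magnet with a nonzero entropy at zero temperature. This was found for the triangular Ising antiferromagnet by Wannier in 1950~\cite{Wannier} and for the kagome antiferromagnet by Kan\^{o} and Naya in 1953~\cite{Kano}, long before Toulouse gave frustration its name~\cite{Toulouse}. Neither lattice has a phase transition. Other exactly solved models later showed that a frustrated system can order in part~\cite{Vaks,Diep}.

Many such models are provided by the decorated lattices of Sy\^{o}zi~\cite{Syozi}, in which extra spins are placed between the nodal spins of a simpler lattice. Kassan-Ogly and Zarubin~\cite{KZ22} solved the square, triangular, and honeycomb lattices with a chain of decorating spins on each bond. For interactions of equal magnitude they listed the cases in which a residual entropy $s^{\circ}>0$ coexists with a phase transition. In all of them the residual spontaneous magnetization turned out to be unsaturated, and the authors singled this out as their most striking result. Their subsequent papers treat anisotropic triangular~\cite{KZ23} and square~\cite{KZ24} lattices and reentrant transitions~\cite{ZK26}. Each of these studies rests on the exact solution of a particular lattice. They leave open how much residual entropy a given degree of order can tolerate in general.

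General estimates of the residual entropy have mostly concerned spin glasses and are expressed through the distribution of the interactions~\cite{Pack,Vaezi}. To our knowledge, the only general estimate in terms of the magnetization is the entropy of independent spins (see, for example, its use in Ref.~\cite{Eloranta}). Near saturation it is of order $(1-M^{\circ})\,|\ln(1-M^{\circ})|$. More is known for the hard-core lattice gas~\cite{Davies}, where a bound linear in the density follows by integrating Ginibre's inequality for the compressibility~\cite{Ginibre}. That argument needs a bounded number of neighbors and the freedom to remove any single particle. The ground states of a frustrated magnet need not allow any single-spin flip at all.

In this paper we remove the logarithm for all Ising models on planar lattices, whatever their coordination numbers, and on lattices of bounded coordination in any dimension. We also construct decorated lattices which show that only the constants can be improved further. The proof counts ground states by revealing spins in turn, as is usual in entropy methods of combinatorics~\cite{Radhakrishnan}. In the planar case we borrow the use of circle packings for cutting a graph from Miller et~al.~\cite{Miller}, and randomly shifted nested grids from Arora~\cite{Arora}.

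\section{Residual thermodynamic functions}

We consider the Hamiltonian
\begin{equation}
\mathscr{H}=-\sum_{\langle xy\rangle}J_{xy}\sigma_{x}\sigma_{y}-\sum_{x}h_{x}\sigma_{x},\quad\sigma_{x}=\pm1,
\label{eq:H}
\end{equation}
on a periodic lattice of any dimension, with finitely many spins and bonds per unit cell. The exchange interactions $J_{xy}$ and the fields $h_{x}$ are periodic and otherwise arbitrary. The lattice is called planar if its bonds can be drawn in the plane without crossings. We put $k_{\text{B}}=1$ and $\beta=1/T$.

Let $\Lambda$ be a cube of unit cells with $|\Lambda|$ spins, $\mathscr{H}_{\Lambda}$ the part of (\ref{eq:H}) inside it, and $E_{\Lambda}$ the minimum of $\mathscr{H}_{\Lambda}$. The function
\[
\psi(\beta)=\lim_{|\Lambda|\to\infty}\frac{1}{|\Lambda|}\ln\sum_{\sigma}e^{-\beta(\mathscr{H}_{\Lambda}-E_{\Lambda})}
\]
is nonnegative, nonincreasing, and convex. The entropy per spin is $s=\psi-\beta\psi'$, with either one-sided derivative at a kink. By convexity, $0\leqslant-\beta\psi'(\beta)\leqslant2[\psi(\beta/2)-\psi(\beta)]$, which tends to zero as $\beta\to\infty$. The residual entropy is therefore
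\begin{equation}
s^{\circ}=\lim_{T\to0}s=\inf_{\beta}\psi(\beta).
\label{eq:s0}
\end{equation}

Since the pattern of the order is not known in advance, we define the spontaneous magnetization and its residual value by
\begin{equation}
M=\sup\,\limsup_{|\Lambda|\to\infty}\frac{1}{|\Lambda|}\sum_{x\in\Lambda}|\langle\sigma_{x}\rangle|,\quad M^{\circ}=\limsup_{T\to0}M,
\label{eq:M}
\end{equation}
where the supremum is over all Gibbs states at temperature $T$. The uniform or staggered magnetization of any phase is at most $M$, so the upper bounds below hold for these quantities too. In both (\ref{eq:s0}) and (\ref{eq:M}) the thermodynamic limit is taken first.

Let $S_{\Lambda}$ be the Shannon entropy of the spins of $\Lambda$ in a Gibbs state. The bonds leaving $\Lambda$ carry an energy $o(|\Lambda|)$, so no configuration of $\Lambda$ has a probability above $\exp[-|\Lambda|\psi+o(|\Lambda|)]$. Hence at any $T>0$
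\begin{equation}
S_{\Lambda}\geqslant|\Lambda|s^{\circ}-o(|\Lambda|).
\label{eq:Slow}
\end{equation}
The entropy $S_{\Lambda}$ is at most the sum of the single-spin entropies. The concavity of $\varphi(p)=-p\ln p-(1-p)\ln(1-p)$ then gives the elementary estimate
\begin{equation}
s^{\circ}\leqslant\varphi\left(\frac{1-M^{\circ}}{2}\right).
\label{eq:elem}
\end{equation}
It already shows that $s^{\circ}>0$ forces $M^{\circ}<1$, but it allows the ratio $s^{\circ}/(1-M^{\circ})$ to diverge.

Our main result is that \emph{every model (\ref{eq:H}) satisfies}
\begin{equation}
s^{\circ}\leqslant C\,(1-M^{\circ}),
\label{eq:main}
\end{equation}
\emph{where for a planar lattice one can take}
\begin{equation}
C=\frac{11}{4},
\label{eq:Cpl}
\end{equation}
\emph{and for a lattice in which no spin has more than $\Delta\geqslant4$ neighbors one can take}
\begin{equation}
C=\frac{1}{2}\ln(e\Delta).
\label{eq:CD}
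\end{equation}
These bounds are stronger than (\ref{eq:elem}) for $M^{\circ}>0.98$ in the planar case and for $M^{\circ}>0.56$ at $\Delta=4$, and the gain is an unbounded factor as $M^{\circ}\to1$. The linear law is specific to residual values. For example, the square ferromagnet at low temperature has $s\simeq(8J/T)e^{-8J/T}$ and $1-M\simeq2e^{-8J/T}$, so that $s/(1-M)$ diverges.

It is essential that all spins enter (\ref{eq:M}). Take the lattices of Ref.~\cite{KZ22}, with $z$ nodal neighbors, a nodal interaction $J>0$, and on each bond a chain of an even number $d$ of spins with an interaction $J'<0$. Put $t=\tanh(J'/T)$. Summing out the chains gives a dimensionless nodal coupling $K$ with
\[
e^{2K}=e^{2J/T}\frac{1+t^{d+1}}{1-t^{d+1}}\simeq(d+1)e^{2(J-|J'|)/T}\quad(T\to0).
\]
The magnetization calculated in Ref.~\cite{KZ22} is that of the nodal spins, which we denote by $m$. It is unsaturated at $J=|J'|$. At $J>|J'|$, however, $m^{\circ}=1$ although $s^{\circ}=z\ln(d+1)/(2+zd)>0$ (compare the formulas of Ref.~\cite{KZ24}).

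The missing magnetization is found on the chains. The conditional mean of a decorating spin is odd, and hence linear, in the two adjacent nodal spins. In the homogeneous ordered state the $k$th spin of a chain therefore has the mean $m(t^{k}+t^{d+1-k})/(1+t^{d+1})$, whose modulus tends to $m^{\circ}|1-2k/(d+1)|$. For this state and $J\geqslant|J'|$ we obtain
\begin{equation}
M^{\circ}=\frac{2m^{\circ}}{2+zd}\left[1+\frac{zd^{2}}{4(d+1)}\right].
\end{equation}
Thus the triangular lattice with $d=4$ and $J=|J'|$, for which $s^{\circ}\approx0.371\,41$ and $m^{\circ}\approx0.999\,87$~\cite{KZ22}, has $M^{\circ}\approx0.446$.

\section{Counting of ground states}

Consider the Hamiltonian (\ref{eq:H}) on a finite graph, with arbitrary interactions and fields. Fix any reference signs $\varepsilon_{x}=\pm1$ and call a spin \emph{reversed} if $\sigma_{x}\neq\varepsilon_{x}$. Let $W$ be the number of ground states and $p_{x}$ the fraction of them in which the spin $x$ is reversed. We shall prove that
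\begin{equation}
\ln W\leqslant2C\sum_{x}p_{x},
\label{eq:finite}
\end{equation}
with $C$ given by (\ref{eq:Cpl}) or (\ref{eq:CD}) for the corresponding graphs. No periodicity is assumed here, so (\ref{eq:finite}) also applies to each sample of a spin glass.

\emph{Passage to the infinite lattice}.
Let us first derive (\ref{eq:main}) from (\ref{eq:finite}). Cut $\Lambda$ into equal cubic blocks with a side of $b$ unit cells. (Restricting $\Lambda$ to sides divisible by $b$ does not change $M$.) The \emph{rim} of a block consists of the spins that have a bond leaving the block, and the other spins form its \emph{core}. The fraction $\eta_{b}$ of rim spins tends to zero as $b\to\infty$.

In any Gibbs state, the core with a given rim configuration $\xi$ is a finite Ising model with fields. As $T\to0$, its distribution tends to the uniform one on its ground states. For fixed $b$ there are only finitely many choices of $\xi$ and of reference signs in the core. By (\ref{eq:finite}), the entropy of the core is therefore at most
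\[
2C\sum_{x\in\text{core}}\Pr(\sigma_{x}\neq\varepsilon_{x}\mid\xi)+\delta_{b}(T),
\]
where $\delta_{b}(T)\geqslant0$ does not depend on these choices and vanishes as $T\to0$. Take $\varepsilon_{x}$ to be the more probable value of $\sigma_{x}$ in the Gibbs state, so that $2\Pr(\sigma_{x}\neq\varepsilon_{x})=1-|\langle\sigma_{x}\rangle|$. Averaging over $\xi$ and using the chain rule and subadditivity of entropy, we get
\[
\frac{S_{\Lambda}}{|\Lambda|}\leqslant\eta_{b}\ln2+\delta_{b}(T)+\frac{C}{|\Lambda|}\sum_{x\in\Lambda}(1-|\langle\sigma_{x}\rangle|).
\]
Together with (\ref{eq:Slow}) this gives
\[
s^{\circ}\leqslant\eta_{b}\ln2+\delta_{b}(T)+C(1-M).
\]
Letting $T\to0$ along a sequence with $M\to M^{\circ}$, and then $b\to\infty$, we arrive at (\ref{eq:main}).

\emph{Two properties of ground states}.
The Hamiltonian enters the proof of (\ref{eq:finite}) only through the following facts.

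(a) The ground states with prescribed values of some spins, if there are any, are exactly the ground states of an Ising model on the remaining sites, with modified fields.

(b) If two ground states agree on all outside neighbors of a set $U$, then exchanging their values on $U$ gives two ground states. Indeed, the sum of the two energies is unchanged, and neither can fall below the minimum. In symbolic dynamics a set of configurations with this property is called a topological Markov field~\cite{Chandgotia}.

\emph{Inspections}.
Give each site a weight $0<w_{x}<1$. An \emph{inspection} is a deterministic procedure that reads one or more spins of an unknown ground state in turn. The next site, and the decision to stop, may depend on the values already read. The outcome is the list of sites and values read.

We label by $j=0$ the only outcome in which no reversed spin is found. Any other outcome $j=1,\dots,R$ contains a nonempty set $X_{j}$ of reversed spins and is given the weight
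\[
u_{j}=\prod_{x\in X_{j}}w_{x}.
\]
The set $X_{j}$ determines the outcome, since it determines the answer at each step. Let $W_{j}$ be the number of ground states with the outcome $j$, and $q_{j}=W_{j}/W$. We call the inspection \emph{admissible} if one of the nonzero outcomes, labeled $j=1$, satisfies
\begin{equation}
q_{0}\leqslant q_{1},\qquad\sqrt{u_{1}}+\Bigl(\sum_{j=1}^{R}u_{j}\Bigr)^{1/2}\leqslant1.
\label{eq:adm}
\end{equation}

Suppose that an admissible inspection exists for every model, on every subset of the sites, that has a ground state with a reversed spin. We claim that then
\begin{equation}
\ln W\leqslant\sum_{x}p_{x}\ln\frac{1}{w_{x}}.
\label{eq:lemma}
\end{equation}

The proof is by induction on the number of sites. If no ground state has a reversed spin, then $W=1$ and both sides vanish. Otherwise take an admissible inspection, and put $v_{0}=v_{1}=\sqrt{u_{1}}$ and $v_{j}=u_{j}$ for $j\geqslant2$. The second condition in (\ref{eq:adm}) gives
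\[
\sum_{j=0}^{R}v_{j}\leqslant2\sqrt{u_{1}}-u_{1}+(1-\sqrt{u_{1}})^{2}=1.
\]
By the Gibbs inequality and $(q_{0}+q_{1})/2\leqslant q_{1}$,
\begin{equation}
\sum_{j=0}^{R}q_{j}\ln\frac{1}{q_{j}}\leqslant\sum_{j=0}^{R}q_{j}\ln\frac{1}{v_{j}}\leqslant\sum_{j=1}^{R}q_{j}\ln\frac{1}{u_{j}}.
\label{eq:step}
\end{equation}
Omitting the outcomes with $q_{j}=0$, we have the identity
\[
\ln W=\sum_{j}q_{j}\ln\frac{1}{q_{j}}+\sum_{j}q_{j}\ln W_{j}.
\]
By (\ref{eq:step}), the first term is at most the mean sum of $\ln(1/w_{x})$ over the reversed spins that were read. By property (a) and the induction hypothesis, the second term is at most the mean sum over the reversed spins that were not read. This proves (\ref{eq:lemma}).

\section{Types of lattices}

It remains to choose the weights and the inspections, and to see how good the resulting bounds are. We distinguish three cases.

All our examples are built in the same way. Take the honeycomb ferromagnet in zero field and attach a finite cluster of decorating spins to each node. The cluster has only pair interactions and is joined to the lattice only through its nodal spin $\sigma_{0}$. Its energy then depends only on the variables
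\[
n_{i}=\frac{1-\sigma_{0}\sigma_{i}}{2},
\]
and in these variables the partition function factorizes. The decorated lattice thus has the transition temperature and the logarithmic peak of the heat capacity of the honeycomb lattice~\cite{Houtappel}. In the ordered state $\langle\sigma_{i}\rangle=\langle\sigma_{0}\rangle(1-2\langle n_{i}\rangle)$, and $\langle\sigma_{0}\rangle\to1$ as $T\to0$. Suppose that a cluster of $d$ spins has $W$ ground states at fixed $\sigma_{0}$, in which $\sum_{i}n_{i}$ has the mean $\bar{N}$. Then
\begin{equation}
s^{\circ}=\frac{\ln W}{d+1},\qquad1-M^{\circ}\leqslant\frac{2\bar{N}}{d+1}.
\label{eq:cluster}
\end{equation}
If different clusters are distributed periodically, then $\ln W$, $\bar{N}$, and $d$ are replaced by their averages over the nodes.

\emph{First case: planar lattices}.
By Koebe's theorem~\cite{Koebe}, the sites of a finite planar graph can be represented by closed discs $D_{x}$ with disjoint interiors, so that the discs of neighboring sites touch. Denote their radii by $r_{x}$.

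We cover the plane by nested square grids with the spacings $2^{n+\theta}$, where $n$ runs over all integers and $\theta$ is uniform in $[0,1)$. The grid with $n=0$ is given a uniform random shift. Finer grids are obtained by cutting every cell into four quarters. Each coarser grid is obtained by choosing at random one of the four ways to group the cells. For a given $\theta$, every grid is then uniformly shifted. With probability one, some cell contains all the discs in its interior.

Fix such a family of grids. Let $\ell_{x}$ be the side of the smallest cell that contains $D_{x}$ in its interior, and put
\begin{equation}
L_{x}=\max(\ell_{x},4r_{x}),\qquad w_{x}=\frac{7}{10}\left(\frac{r_{x}}{L_{x}}\right)^{2}.
\label{eq:w}
\end{equation}
The same discs, grids, and weights are used for all subsets of the sites.

For a cell $Q$, let $I(Q)$ be the set of sites whose discs lie in its interior, and $B(Q)$ the set of sites whose discs meet its boundary. All outside neighbors of $I(Q)$ belong to $B(Q)$. Call $Q$ \emph{active} if some ground state has a reversed spin in $I(Q)$ and none in $B(Q)$. If some ground state has a reversed spin, a cell containing all the discs in its interior is active. A cell smaller than all the discs is never active. We can therefore choose an active cell $Q$ with the smallest possible side $\ell$, and a ground state $\sigma^{*}$ that makes it active.

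Let $P$ consist of the sites of $I(Q)$ whose discs meet a midline of $Q$, and put $A=B(Q)\cup P$. The inspection reads the spins of $A$ in a fixed order and stops at the first reversed one.

For each quarter $Q'$ of $Q$ we have $B(Q')\subset A$, and every site of $I(Q)\setminus P$ belongs to one of the four sets $I(Q')$. No quarter is active. Hence a ground state with the outcome $0$ has no reversed spin anywhere in $I(Q)$. In particular, the outcome of $\sigma^{*}$ is not $0$, and we label it $1$.

Take a ground state with the outcome $0$ and replace its values on $I(Q)$ by those of $\sigma^{*}$. By property (b) the result is a ground state. It agrees with $\sigma^{*}$ on $A$ and so has the outcome $1$. This map is injective, because the erased values are always the reference ones. Therefore $q_{0}\leqslant q_{1}$.

The second condition in (\ref{eq:adm}) follows from a comparison of areas. For $x\in P$ we have $\ell_{x}=\ell$, so that $r_{x}/L_{x}\leqslant r_{x}/\ell$. For $x\in B(Q)$ we have $\ell_{x}\geqslant2\ell$, so that
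\[
\frac{r_{x}}{L_{x}}\leqslant\frac{\rho_{x}}{2\ell},\qquad\rho_{x}=\min\left(r_{x},\frac{\ell}{2}\right).
\]
Shrink each disc of $B(Q)$ to the radius $\rho_{x}$ toward one of its points on the boundary of $Q$. The shrunken discs and the discs of $P$ have disjoint interiors. They lie within a distance $\ell$ of $Q$, that is, in a region of area $(5+\pi)\ell^{2}$. The discs of $P$ lie in $Q$ itself. Thus
\[
\pi\sum_{P}r_{x}^{2}\leqslant\ell^{2},\qquad\pi\sum_{P}r_{x}^{2}+\pi\sum_{B(Q)}\rho_{x}^{2}\leqslant(5+\pi)\ell^{2}.
\]
Adding these inequalities with the factors $3/4$ and $1/4$ gives
\[
\sum_{x\in A}\left(\frac{r_{x}}{L_{x}}\right)^{2}\leqslant\frac{2}{\pi}+\frac{1}{4}.
\]
Since also $r_{x}/L_{x}\leqslant1/4$, the left side of the second condition in (\ref{eq:adm}) is at most
\[
\sqrt{\frac{7}{10}}\left(\frac{1}{4}+\sqrt{\frac{2}{\pi}+\frac{1}{4}}\right)<0.998.
\]
The inspection is admissible, and (\ref{eq:lemma}) holds with the weights (\ref{eq:w}).

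Now we average over the grids, on which $W$ and $p_{x}$ do not depend. Let $y\geqslant4r_{x}$, and let $a$ be the only spacing in the interval $(y/2,y]$. Then $L_{x}>y$ exactly when $D_{x}$ meets a line of the grid with this spacing. For a given $\theta$ this has the probability $1-(1-2r_{x}/a)^{2}$. As $\log_{2}(y/a)$ is uniform in $[0,1)$, the means of $y/a$ and $(y/a)^{2}$ are $1/\ln2$ and $3/(2\ln2)$. Hence
\[
\Pr(L_{x}>y)=\frac{1}{\ln2}\left(\frac{4r_{x}}{y}-\frac{6r_{x}^{2}}{y^{2}}\right),
\]
and the mean of $\ln(L_{x}/r_{x})$ equals
\[
\ln4+\int_{4r_{x}}^{\infty}\Pr(L_{x}>y)\frac{dy}{y}=\ln4+\frac{13}{16\ln2}.
\]
For every site, whatever its radius, the mean of $\ln(1/w_{x})$ is therefore
\[
\ln\frac{10}{7}+2\ln4+\frac{13}{8\ln2}\approx5.474<\frac{11}{2}.
\]
This proves (\ref{eq:finite}), and with it (\ref{eq:main}), for the constant (\ref{eq:Cpl}).

As an example, take a zigzag ladder of $d$ decorating spins with the energy
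\[
4\sum_{0<k-i\leqslant2}n_{i}n_{k}=\sum_{0<k-i\leqslant2}(1-\sigma_{0}\sigma_{i}-\sigma_{0}\sigma_{k}+\sigma_{i}\sigma_{k}).
\]
All sites of the ladder lie on its outer face, so they can be joined to the node without crossings, and the decorated lattice is planar. In a ground state, any two indices with $n_{i}=1$ differ by at least three. If each such index is given a weight $\lambda$, the sum over ground states obeys $Z_{d}=Z_{d-1}+\lambda Z_{d-3}$ and grows as $\tau^{d}$, where $\tau^{3}=\tau^{2}+\lambda$. At $\lambda=1$ we have $\tau\approx1.465\,57$, and for $d\to\infty$
\[
\frac{\ln W}{d}\to\ln\tau,\qquad\frac{\bar{N}}{d}\to\frac{\partial\ln\tau}{\partial\ln\lambda}=\frac{1}{\tau^{2}+3}.
\]
By (\ref{eq:cluster}), the smallest constant $C_{\text{pl}}$ for which (\ref{eq:main}) holds on all planar lattices is at least $\frac{1}{2}(\tau^{2}+3)\ln\tau$. Thus
\begin{equation}
0.983<C_{\text{pl}}\leqslant2.75.
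\label{eq:plrange}
\end{equation}
Attaching the ladders only to a sparse periodic set of nodes brings $M^{\circ}$ arbitrarily close to unity and keeps the same lower bound on $s^{\circ}/(1-M^{\circ})$. So the right side of (\ref{eq:main}) cannot be replaced by any function that vanishes faster than linearly at saturation.

\emph{Second case: bounded coordination}.
Let no site have more than $\Delta\geqslant4$ neighbors, and put
\[
w_{x}=\frac{1}{e\Delta}.
\]
A connected component of the set of reversed spins will be called a \emph{droplet}. Among the droplets of all ground states choose a smallest one, $\gamma$. Let $k$ be its size, $\sigma^{*}$ a ground state in which it occurs, and $A$ the union of $\gamma$ and its neighbors. Since $\gamma$ contains at least $k-1$ bonds,
\[
|A|\leqslant k+\Delta k-2(k-1)=(\Delta-1)k+2.
\]

The inspection reads the spins of $A$ in a fixed order, beginning with $\gamma$, until it meets a reversed spin or exhausts $A$. In the former event it goes on to read unread neighbors of the reversed spins already found, by a fixed rule, until it has found $k$ reversed spins. This is always possible, because no droplet is smaller than $k$.

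Label the outcome of $\sigma^{*}$ by $1$. In this outcome $X_{1}=\gamma$ and only spins of $A$ are read. A ground state with the outcome $0$ agrees with $\sigma^{*}$ on $A\setminus\gamma$. By property (b), reversing $\gamma$ in it gives a ground state with the outcome $1$. This map is injective, so $q_{0}\leqslant q_{1}$.

Each $X_{j}$ is a connected set of $k$ sites that meets $A$, and $u_{j}=(e\Delta)^{-k}$. For $k=1$ we have $R\leqslant\Delta+1$, and the second condition in (\ref{eq:adm}) follows from
\[
\frac{1+\sqrt{\Delta+1}}{\sqrt{e\Delta}}\leqslant\frac{1+\sqrt{5}}{2\sqrt{e}}<1.
\]

For $k\geqslant2$ we have $|A|\leqslant\Delta k$. Number the bonds at each site. A spanning tree then encodes a connected set of $k$ sites through a given site as a rooted $\Delta$-ary tree with $k$ vertices. The number of such trees is $\frac{1}{k}\binom{\Delta k}{k-1}$~\cite{Knuth}, which is at most $(\Delta k)^{k-1}/k!$. By Stirling's bound,
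\[
\sum_{j=1}^{R}u_{j}\leqslant\frac{(\Delta k)^{k}}{k!\,(e\Delta)^{k}}\leqslant\frac{1}{\sqrt{2\pi k}}.
\]
The left side of the second condition in (\ref{eq:adm}) is thus at most $(4e)^{-1}+(4\pi)^{-1/4}<1$. The inspection is admissible for every $k$, and (\ref{eq:lemma}) gives (\ref{eq:finite}) and (\ref{eq:main}) for the constant (\ref{eq:CD}).

As an example, take a cluster of $d=\Delta$ spins with the energy
\begin{equation}
-\sigma_{0}\sigma_{1}+(N-j)(N-j+1),\quad N=\sum_{i=2}^{\Delta}\frac{1-\sigma_{1}\sigma_{i}}{2},
\label{eq:clique}
\end{equation}
where $j$ is an integer with $0\leqslant j<\Delta$. When expanded, (\ref{eq:clique}) contains only pair interactions. A node has four neighbors, the spin $\sigma_{1}$ at most $\Delta$, and the other spins at most $\Delta-1$. The ground states have $\sigma_{1}=\sigma_{0}$ and $N=j-1$ or $N=j$, so that
\begin{equation}
W=\binom{\Delta}{j},\qquad\bar{N}=j\,\frac{\Delta-1}{\Delta}.
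\label{eq:Wj}
\end{equation}
Taking $j=1$ in (\ref{eq:cluster}), we find that the smallest constant $C_{\Delta}$ for this class of lattices satisfies
\begin{equation}
\frac{1}{2}\ln\Delta<C_{\Delta}\leqslant\frac{1}{2}\ln\Delta+\frac{1}{2}.
\label{eq:Drange}
\end{equation}
As in the first case, dilution of the clusters moves the example arbitrarily close to saturation.

\emph{Third case: growing coordination}.
For large $\Delta$ the same clusters determine the largest residual entropy at every magnetization. For $0<p<1/2$, let $F_{\Delta}(p)$ be the supremum of $s^{\circ}$ over all zero-field models (\ref{eq:H}) that have at most $\Delta$ neighbors per spin, a phase transition at a nonzero temperature, and $M^{\circ}\geqslant1-2p$. Then, uniformly in $p$,
\begin{equation}
F_{\Delta}(p)=\left[1+O\left(\frac{1}{\ln\Delta}\right)\right]\min\{\varphi(p),\,p\ln\Delta\}.
\label{eq:F}
\end{equation}

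The upper bound follows from (\ref{eq:elem}) and (\ref{eq:main}). For the lower bound, distribute the clusters (\ref{eq:clique}) with two consecutive values of $j$ periodically, so that the mean of $j$ approaches $\nu=p\Delta$ from below. By (\ref{eq:cluster}) and (\ref{eq:Wj}) these lattices have $M^{\circ}\geqslant1-2p$, and
\[
F_{\Delta}(p)\geqslant\frac{g(\nu)}{\Delta+1},
\]
where $g$ is the linear interpolation of $\ln\binom{\Delta}{j}$.

For $\nu\leqslant1$ we have $g(\nu)=p\Delta\ln\Delta$, which suffices. For $\nu>1$, note that at a point $y$ between $j$ and $j+1$
\[
g'(y)=\ln\frac{\Delta-j}{j+1}\geqslant\ln\frac{\Delta-y}{y}-\ln\left(1+\frac{1}{y}\right).
\]
Integration from $0$ to $\nu$ gives
\[
g(\nu)\geqslant\Delta\varphi(p)-1-\ln(1+\nu)\geqslant\Delta\varphi(p)-2\sqrt{\nu}.
\]
Since $\Delta\varphi(p)\geqslant\nu\ln(\Delta/\nu)$, the relative error is at most $2/[\sqrt{\nu}\ln(\Delta/\nu)]$. The denominator is concave as a function of $\sqrt{\nu}$, and it exceeds $\frac{1}{2}\ln\Delta$ at both $\nu=1$ and $\nu=\Delta/2$. The relative error is therefore at most $4/\ln\Delta$, which proves (\ref{eq:F}).

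In particular, $F_{\Delta}(p)\to\varphi(p)$ as $\Delta\to\infty$. If neither planarity nor bounded coordination is assumed, the elementary estimate (\ref{eq:elem}) cannot be improved.

\section{Conclusions}

We have obtained limits on the coexistence of frustrations and long-range order that hold for arbitrary unit cells, decorations, and exchange interactions, and require no exact solution.

On planar lattices the residual entropy is at most $11/4$ times the deficit $1-M^{\circ}$ of the residual magnetization, however large the coordination numbers are. Lattices decorated by zigzag ladders reach a ratio above $0.98$.

On lattices with at most $\Delta$ neighbors per spin, in any dimension, the largest possible ratio lies between $\frac{1}{2}\ln\Delta$ and $\frac{1}{2}\ln\Delta+\frac{1}{2}$. The exact constants within the intervals (\ref{eq:plrange}) and (\ref{eq:Drange}) remain unknown.

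When $\Delta$ is large, the largest residual entropy is given to leading order by (\ref{eq:F}). It is linear near saturation and crosses over to the entropy of independent spins when $1-M^{\circ}$ is of order $1/\Delta$.

The unsaturated magnetization observed on three decorated lattices in Ref.~\cite{KZ22} is thus an instance of a quantitative law, provided that the decorating spins are counted along with the nodal ones. Every planar Ising magnet with a residual entropy $s^{\circ}$ falls short of saturation by at least $4s^{\circ}/11$.

\end{document}
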